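\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\MM}{\mathfrak M}
\newcommand{\RR}{R(I)_{a,b}}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\PS}{\mathsf P}
\newcommand{\BS}{\mathsf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}

\title[Bass numbers and almost Gorenstein rings in families]{Bass numbers and almost Gorenstein rings in families of quotients of the Rees algebra}
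\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13H10; 13A30; 13D07}
\keywords{Idealization; Amalgamated duplication; Almost Gorenstein; Bass series; Fiber product.}

\begin{document}

\begin{abstract}
The quadratic quotients $\RR$ of the Rees algebra of an ideal $I$ include the idealization and the amalgamated duplication. We compute their Bass series, for every Noetherian local ring $R$ and every proper ideal $I$, and show that it does not depend on $a,b$. We characterize the almost Gorenstein property for these rings and for the idealization of an arbitrary module; the non-faithful case was left open by Goto and Kumashiro. This property is independent of $a,b$ for every ideal if the residue field is not $\FF$, and for every regular ideal over any residue field. In the remaining case independence can fail, and we determine exactly when.
\end{abstract}

\maketitle

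\section*{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring, let $I\neq0$ be a proper ideal and let $a,b\in R$. The image of the Rees algebra of $I$ in $R[t]/(t^2+at+b)$ is the local ring
$$\RR=R\oplus It,$$
defined by Barucci, D'Anna and Strazzanti in \cite{BDS1}. The polynomial $t^2$ gives Nagata's idealization $R\ltimes I$, and $t^2-t$ gives the amalgamated duplication. The basic problem about this family is to decide which invariants are the same for all of its members.

Two such results are proved in \cite{BDS2}, for Cohen-Macaulay (briefly CM) rings $\RR$ with $I$ a regular ideal. The type is independent of $a,b$ \cite[Theorem 1.3]{BDS2}. If moreover $R$ has a canonical module and $k$ is infinite, so is the almost Gorenstein property of \cite{BF,GMP,GTT}; see \cite[Theorem 2.3 and Proposition 2.12]{BDS2}. Later work treats Serre's conditions and quasi-Gorenstein rings in the family \cite{DS}, the type of idealizations \cite{GKL}, and almost Gorenstein fiber products \cite{EGI} and $\mathbb Z_2$-graded rings \cite{IK}.

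Without regularity, the almost Gorenstein property was not understood even for the idealization. The results on $R\ltimes M$ in \cite[Section 6]{GMP} and \cite[Section 6]{GTT} concern faithful modules. Goto and Kumashiro \cite{GK} record the non-faithful case as open. They settle it when $R$ is Gorenstein and $M=I$ is an ideal with $R/I$ CM of dimension $\dim R$, and they ask about the other ideals of a Gorenstein ring \cite[Remark 2.6]{GK}.

Here we extend the independence of the type to all Bass numbers, with no hypothesis on $R$ or $I$. We also characterize the almost Gorenstein property for all ideals, and for idealizations of all modules, over any CM local ring with a canonical module and with any residue field.

Section 1 contains the formulas for the Poincar\'e and Bass series of $\RR$ (see Theorem \ref{bass}). In Section 2 we first classify the one-dimensional almost Gorenstein rings in the family; a non-faithful module forces $R$ to be a fiber product (see Theorem \ref{dim1}). We then pass to any dimension (see Theorem \ref{general}). Finally we remove the hypothesis on $k$. It is known that the almost Gorenstein property descends along extensions of an infinite residue field, and that this can fail over $\FF$ \cite[Theorem 3.9 and Remark 3.5]{GTT}. We find all the CM local rings for which it fails; they all have residue field $\FF$ (see Theorem \ref{descent}). This yields our main result on the dependence on $a,b$ (see Theorem \ref{main} and Example \ref{counter}) and the answer to the question of Goto and Kumashiro (see Corollary \ref{GK}).

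\section{Bass numbers of $\RR$}

In this section $R$ is any Noetherian local ring. For a finitely generated $R$-module $N$ we write
$$\PS^R_N(s)=\sum_n\dim_k\Tor_n^R(k,N)s^n,\qquad \BS_R^N(s)=\sum_n\dim_k\Ext^n_R(k,N)s^n.$$
Set $S=R[t]/(t^2+at+b)$ and $A=\RR=R+IS$. The maximal ideal of $A$ is $\m+IS$ and its residue field is $k$. Put $t'=-a-t$, so that $S=R\oplus Rt=R\oplus Rt'$. For a free $R$-module $F$ we write $F_A\subseteq F_S$ for $A\otimes_RF\subseteq S\otimes_RF$.

\begin{lem}\label{twist}
Let $U$ be a nilpotent endomorphism of a free $R$-module $F$ and let $\tau\in\{t,t'\}$. Then
$$(1+\tau U)F_A=\{x+\tau y\mid x,y\in F,\ y-Ux\in IF\}.$$
Moreover $(1+tU)^{-1}F_A=(1+t'U)F_A$.
\end{lem}

\begin{proof}
We have $F_A=F+IF_S$, and the automorphism $1+\tau U$ of $F_S$ maps $IF_S$ onto itself. Hence $(1+\tau U)F_A=(1+\tau U)F+IF+\tau IF$, which is the displayed set. The second claim holds because $(1+tU)(1+t'U)=1-aU+bU^2$ is an automorphism of $F$, hence of $F_A$.
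\end{proof}

Let $(Y,\partial)$ be the minimal free resolution of $k$ over $R$. By theorems of Tate, Gulliksen and Schoeller, it is a differential graded algebra \cite[Theorem 6.3.5]{A}. Since $H(IY)=\Tor^R(k,I)$, its product induces pairings
$$\Ext^n_R(k,R)\times\Tor_j^R(k,I)\longrightarrow\Ext_R^{n-j}(k,I),\qquad([\phi],[z])\longmapsto[\phi\cdot z],$$
where $(\phi\cdot z)(p)=\phi(pz)$. Let $\kappa_n$ be the dimension of the space of elements of $\Ext^n_R(k,R)$ that pair to zero with all of $\Tor^R(k,I)$, and set $\kappa(s)=\sum\kappa_ns^n$.

The first formula below is due to Gulliksen \cite{Gu} for the idealization; see also \cite{He} for algebra retracts. For the duplication along $\m$, the Bass series is given by Lescot's theorem on fiber products \cite{L}. Our resolution is modelled on Golod's construction (cf. \cite[Section 5.2]{A}). The point is that its differential is conjugate over $S$ to one defined over $R$.

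\begin{thm}\label{bass}
For every proper ideal $I$ and all $a,b\in R$, the ring $A=\RR$ satisfies
$$\PS^A_k(s)=\frac{\PS^R_k(s)}{1-s\PS^R_I(s)},\qquad
\BS_A^A(s)=\frac{\BS_R^I(s)-s\BS_R^R(s)+(1+s)\kappa(s)}{1-s\PS^R_I(s)}.$$
In particular, all the Bass numbers of $\RR$ are independent of $a,b$.
\end{thm}

\begin{proof}
Choose homogeneous cycles $z_\nu\in IY$ whose classes form a $k$-basis of $H(IY)$. Since $I\subseteq\m$, there are homogeneous $u_\nu\in Y$ with $\partial u_\nu=z_\nu$. Let $W$ be the free $R$-module on all words, including the empty word $1$, in letters $e_\nu$ of degree $|z_\nu|+1$. The ranks of its graded pieces have generating series $1/(1-s\PS_I^R(s))$.

On $F=Y\otimes_RW$ consider the differential $\delta=\partial\otimes1$ and the operator $U$ of degree zero given by
$$U(p\otimes1)=0,\qquad U(p\otimes e_\nu w)=pu_\nu\otimes w.$$
Each $F_n$ has finite rank and $U$ is nilpotent on it. By the Leibniz rule, $Z=\delta U-U\delta$ satisfies
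$$Z(p\otimes1)=0,\qquad Z(p\otimes e_\nu w)=(-1)^{|p|}pz_\nu\otimes w.$$
In particular $Z(F)\subseteq IF$. On $F_S$ set $g=1+tU$ and
$$D=g^{-1}\delta g=\delta+tg^{-1}Z.$$
Then $D^2=0$, and the matrices of $D$ have entries in $\m+IS$. So $(F_A,D)$ is a minimal complex of free $A$-modules.

We claim that it resolves $k$. By Lemma \ref{twist}, $g$ identifies it, as a complex of $R$-modules, with the subcomplex
$$L=\{(x,y)\in F\oplus F\mid y-Ux\in IF\}$$
of $(F,\delta)\oplus(F,\delta)$. The first projection gives an exact sequence $0\to IF\to L\to F\to0$. A cycle $x\in F$ lifts to $(x,Ux)$, so the connecting map sends $[x]$ to $[Zx]$. Thus it is the map
$$k\otimes W\longrightarrow H(IY)\otimes W,\qquad 1\mapsto0,\quad e_\nu w\mapsto[z_\nu]\otimes w,$$
and $H_n(F)\to H_{n-1}(IF)$ is bijective for all $n\geq1$. Therefore $H_0(L)=k$ and $H_n(L)=0$ for $n>0$. This proves the claim and the first formula.

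Let $*$ denote degreewise duals and transposes. Then $\Ext_A(k,A)$ is the cohomology of $F_A^*$ with differential $D^*=g^*\delta^*(g^*)^{-1}$. By Lemma \ref{twist} we have $(g^*)^{-1}F_A^*=(1+t'U^*)F_A^*$, so this complex is isomorphic over $R$ to the subcomplex
$$L'=\{(x,y)\in F^*\oplus F^*\mid y-U^*x\in IF^*\}$$
of $(F^*,\delta^*)\oplus(F^*,\delta^*)$. Note that $L'$ does not involve $a$ and $b$.

To compute its cohomology, use the exact sequence $0\to IF^*\to L'\to F^*\to0$. Here
$$H(F^*)=\Ext_R(k,R)\otimes W^*,\qquad H(IF^*)=\Ext_R(k,I)\otimes W^*.$$
The connecting map sends the class of a cocycle $x$ to that of $\delta^*U^*x=-Z^*x$, that is,
$$[\phi]\otimes w^*\longmapsto\sum_\nu\pm[\phi\cdot z_\nu]\otimes(e_\nu w)^*,$$
with signs depending only on degrees. The words $e_\nu w$ are pairwise distinct. Hence the kernel has Hilbert series $\kappa/(1-s\PS_I^R)$, and the cokernel has Hilbert series $(\BS_R^I-s(\BS_R^R-\kappa))/(1-s\PS^R_I)$. Their sum is $\BS_A^A$.
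\end{proof}

The lowest coefficient gives the type, and so extends \cite[Theorem 1.3]{BDS2} to rings that need not be CM and ideals that need not be regular.

\begin{cor}
If $c=\min\{\depth R,\depth I\}$, then $\RR$ has type $\dim_k\Ext_R^c(k,I)+\kappa_c$.
\end{cor}

\section{Almost Gorenstein property for $\RR$ and $R\ltimes M$}

Let $(S,\n)$ be a CM local ring of dimension $d$ with canonical module $\omega_S$. We write $\ell$, $\mu$ and $e$ for length, minimal number of generators and multiplicity. As in \cite{GTT}, $S$ is \emph{almost Gorenstein} if there is $\xi\in\omega_S$ with zero annihilator such that $C=\omega_S/S\xi$ satisfies $\mu(C)=e(C)$. We call such a $\xi$ \emph{admissible} if moreover $\xi\notin\n\omega_S$. We use the following facts from \cite[Lemma 3.1, Corollary 3.10 and Theorem 3.9]{GTT}.

\smallskip
\noindent(a) An element $\xi\in\omega_S$ has zero annihilator if and only if $\dim\omega_S/S\xi<d$. In this case $\omega_S/S\xi$ is zero or CM of dimension $d-1$.

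\smallskip
\noindent(b) Every almost Gorenstein ring has an admissible element.

\smallskip
\noindent(c) Let $S\to S'$ be flat and local, with $\n S'$ maximal. If $S$ is almost Gorenstein, so is $S'$. The converse holds if $S/\n$ is infinite.

\smallskip
In the situation of (c), a given $\xi\in\omega_S$ is admissible for $S$ if and only if it is admissible for $S'$, because $\mu$ and $e$ do not change. We often take $S'=S(X)=S[X]_{\n S[X]}$.

\begin{lem}\label{cut}
Let $d\geq1$, $\xi\in\omega_S$ and $\x=x_1,\dots,x_{d-1}\in\n$. If
\begin{equation}\label{adm}
\n\omega_S=\n\xi+\x\omega_S,
\end{equation}
then $\xi$ is admissible. Conversely, let $\xi$ be admissible, let $y\in\n$ be a non-zerodivisor killing $C=\omega_S/S\xi$, and suppose that $\x$ generates a reduction of $\n/(y)$. Then $\x$ is a regular sequence, \eqref{adm} holds, and the image of $\xi$ is admissible for $S/(\x)$.
\end{lem}

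\begin{proof}
If \eqref{adm} holds, then $\n C=\x C$, so $\dim C<d$. By (a), $\xi$ has zero annihilator and $e(C)=\ell(C/\x C)=\mu(C)$. If $\xi$ were in $\n\omega_S$, Nakayama's lemma would give $\n\omega_S=\x\omega_S$, against $\dim\omega_S=d$.

Conversely, $y,\x$ is a system of parameters and $\ell(C/\x C)=e(C)=\mu(C)$. So $\n\omega_S\subseteq S\xi+\x\omega_S$, which gives \eqref{adm} because $\xi\notin\n\omega_S$. The last claim is the first part applied to $S/(\x)$.
\end{proof}

In particular, for $d=1$ the element $\xi$ is admissible if and only if $\n\omega_S=\n\xi$.

From now on $(R,\m,k)$ is a CM local ring of dimension $d$ with canonical module $\omega$, and $(-)^\vee=\Hom_R(-,\omega)$. To treat ideals and modules together, fix a maximal CM module $M\neq0$, elements $a,b\in R$, and a linear map $\eps:M\to\m$ such that $\eps(m)n=\eps(n)m$ for all $m,n\in M$. Let $A=R\oplus Mt$ be the commutative $R$-algebra with product
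$$(mt)(nt)=-b\,\eps(m)\eps(n)-a\,\eps(m)\,nt.$$
For $\eps=0$, or for $a=b=0$, this is $R\ltimes M$. For the inclusion of an ideal $I$ it is $\RR$. The hypothesis on $M$ is no restriction, since it is necessary for $A$ to be CM. The construction commutes with base change.

The ring $A$ is local with maximal ideal $\MM=\m\oplus Mt$, and $\MM^2=\m\MM$. Its canonical module is $\omega_A=A^\vee=\omega\oplus M^\vee$, where $(w,f)$ is the map $r+mt\mapsto rw+f(m)$. Define $\eps_w\in M^\vee$ by $\eps_w(m)=\eps(m)w$. Then
\begin{equation}\label{action}
(nt)(w,f)=\bigl(f(n),\,-\eps(n)(af+b\eps_w)\bigr).
\end{equation}
It follows that
\begin{equation}\label{Momega}
\MM\omega_A=\Theta\oplus\m M^\vee,\qquad\text{where }\ \Theta=\m\omega+\sum_{h\in M^\vee}h(M).
\end{equation}

\subsection{The one-dimensional case}

In dimension one we view each maximal CM module inside its tensor product with the total ring of fractions $Q$, and we take colons there. The next lemma is essentially known (cf. \cite{Ko} and \cite[Sections 3 and 4]{EGI}); we prove it because we do not assume that $Q$ is Gorenstein.

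\begin{lem}\label{mm}
Let $(T,\n)$ be a one-dimensional CM local ring with a canonical module. Set $E=(\n:\n)$ and $\Omega=(\omega_T:\n)$.

\noindent{\rm(1)} Suppose that $T$ is not a DVR. Then $\ell(\Omega/\omega_T)=1$ and $(\omega_T:E)=\n\omega_T=\n\Omega$. An element $w\in\Omega$ satisfies $\n\Omega=\n w$ if and only if it is a basis of $\Omega$ over $E$.

\noindent{\rm(2)} If $T/\n$ is infinite, then $T$ is almost Gorenstein if and only if $\n\Omega=\n w$ for some $w\in\Omega$.
\end{lem}

\begin{proof}
(1) The module $\Omega/\omega_T\cong\Ext^1_T(T/\n,\omega_T)$ has length one. We have $E=(T:\n)=(\omega_T:\n\omega_T)$, so $(\omega_T:E)=\n\omega_T$ by duality. Thus $\omega_T$ is not an $E$-module, while $\Omega$ is. Hence $E\omega_T=\Omega$ and $\n\Omega=\n\omega_T$. If $\n\Omega=\n w$, then $w$ is a basis of the faithful $Q$-module $Q\otimes\omega_T$. Writing $\Omega=Jw$ with $J\subseteq Q$, we get $\n J=\n$, so $J\subseteq E$ and $\Omega=Ew$. The converse is clear.

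(2) Both conditions hold for a DVR, so assume that $T$ is not one. By (1), an admissible element can be taken as $w$. Conversely, let $\Omega=Ew$. Since $E\omega_T=\Omega$, each of the finitely many maximal ideals $\mathfrak P$ of $E$ gives a proper subspace $(\omega_T\cap\mathfrak P\Omega)/\n\omega_T$ of $\omega_T/\n\omega_T$. An element $\xi\in\omega_T$ avoiding these subspaces is a basis of $\Omega$, hence is admissible.
\end{proof}

For $d=1$ we consider the following two conditions on the pair $(R,M)$.

\smallskip
\noindent{\bf(I)} $M\cong E^\vee$ for a ring $E$ with $R\subseteq E\subseteq(\m:\m)$.

\smallskip
\noindent{\bf(II)} $R=R_1\times_kR_2$ is a fiber product of one-dimensional CM local rings $(R_i,\m_i,k)$, the ring $R_2$ is almost Gorenstein, and $M\cong E^\vee$ for a ring $E$ with $R_1\subseteq E\subseteq(\m_1:\m_1)$.

\smallskip
Condition (I) is the one in \cite[Proposition 6.1]{GMP} and \cite[Corollary 2.4]{BDS2}. Under (II) one has $R\ltimes M=(R_1\ltimes M)\times_kR_2$, so its sufficiency for idealizations can also be obtained from \cite[Theorem 1.1]{EGI}. The main point is that there are no other cases.

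\begin{thm}\label{dim1}
Let $d=1$, let $k$ be infinite and set $\fa=\Ann M$. The following conditions are equivalent:

\noindent{\rm(1)} $A$ is almost Gorenstein;

\noindent{\rm(2)} there are $f\in M^\vee$ and $w\in\omega$ with $\m M^\vee=\m f$ and $\Theta=f(M)+\fa w$;

\noindent{\rm(3)} the pair $(R,M)$ satisfies {\rm(I)} or {\rm(II)}.
\end{thm}

\begin{proof}
(1) $\Leftrightarrow$ (2): Assume first that $b\in\m$. Write the elements of $\MM$ as $r+a\eps(n)+nt$, with $r\in\m$ and $n\in M$. By \eqref{action} and \eqref{Momega}, $(w,f)$ is admissible if and only if the map
$$\m\oplus M\to\Theta\oplus\m M^\vee,\qquad(r,n)\mapsto\bigl(rw+(f+a\eps_w)(n),\ rf-b\eps(n)\eps_w\bigr)$$
is onto. The term $b\eps(n)\eps_w$ lies in $\m^2M^\vee$, so by Nakayama's lemma we may delete it. If $\m M^\vee=\m f$, then $\Ann f=\Ann M^\vee=\fa$. Therefore $(w,f)$ is admissible if and only if
\begin{equation}\label{two}
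\m M^\vee=\m f\quad\text{and}\quad\Theta=(f+a\eps_w)(M)+\fa w.
\end{equation}
For $c\in R$ put $f_c=f+ca\eps_w$. Each of the equalities $\m M^\vee=\m f_c$ and $\Theta=f_c(M)+\fa w$ says that a matrix over $k$, whose entries are polynomials in the residue class of $c$, is surjective. If it holds for one $c$, it holds outside finitely many residue classes. So \eqref{two} implies (2), with $f_c$ in place of $f$ for a general $c$. Conversely, if $f,w$ satisfy (2), then $(cw,f)$ satisfies \eqref{two} for a general unit $c$. In particular, (2) holds if and only if $R\ltimes M$ is almost Gorenstein.

For $c\in R$, using $mt-c\eps(m)$ in place of $mt$ replaces $(a,b)$ by $(a+2c,c^2+ac+b)$. This settles the case where $t^2+at+b$ has a root in $k$. Otherwise $R'=R[u]/(u^2+au+b)$ is a flat local extension with maximal ideal $\m R'$, over which there is a root. By (c), tensoring with $R'$ does not affect whether $A$ or $R\ltimes M$ is almost Gorenstein.

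\smallskip
For the other implications we need an observation. Let $R=R_1\times_kR_2$ with $R_1,R_2$ CM of dimension one, so that $\m=\m_1\oplus\m_2$. Let $e_2\in Q$ be the identity of $R_2$. Dualizing $0\to\m_2\to R\to R_1\to0$ gives $e_2\omega=\m_2^\vee=(\omega_{R_2}:\m_2)$. By Lemma \ref{mm}(2),
\begin{equation}\label{R2}
R_2\text{ is almost Gorenstein}\iff\m_2\omega=\m_2w\text{ for some }w\in\omega.
\end{equation}

(2) $\Rightarrow$ (3): Let $\psi:M\oplus\fa\to\omega$ be the map $(m,r)\mapsto f(m)+rw$, and let $\p$ be a minimal prime of $R$. Then $\psi_\p$ is onto. Also $M^\vee_\p=R_\p f\cong R_\p/\fa_\p$, so $\ell(M_\p)+\ell(\fa_\p)=\ell(R_\p)=\ell(\omega_\p)$. Hence $\psi_\p$ is bijective. Since $\omega_\p$ is indecomposable, exactly one of $M_\p$ and $\fa_\p$ is nonzero.

Let $e_1\in Q=\prod R_\p$ be the idempotent that equals $1$ exactly where $M_\p\ne0$, and let $e_2=1-e_1$. Put $R_i=Re_i$ and $\m_i=\m e_i$. We have shown that $f$ is injective and that
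$$\fa=R\cap Qe_2,\qquad e_1\Theta=f(M),\qquad e_2\Theta=\fa w.$$
As $f$ is a basis of $Q\otimes M^\vee$ over $Qe_1$, we can write $M^\vee=Ef$ with $R_1\subseteq E\subseteq Qe_1$. For $\beta\in E$ we have $\beta f(M)\subseteq e_1\Theta=f(M)$, so $\beta M\subseteq M$. Conversely, every $\beta\in Qe_1$ with $\beta M\subseteq M$ lies in $E$. Thus $E$ is a ring. The equality $\m M^\vee=\m f$ says that $E\subseteq(\m_1:\m_1)$, and $M\cong M^{\vee\vee}\cong E^\vee$. If $e_2=0$, this is (I).

If $e_2\ne0$, then $\m_2\omega\subseteq e_2\Theta=\fa w\subseteq\omega$, so $\m_2\subseteq(\omega:\omega)=R$. It follows that $\m_2=\fa$ and $\m=\m_1\oplus\m_2$, that is, $R=R_1\times_kR_2$. The rings $R_i$ are CM of dimension one, being torsion-free over $R$. Finally $\m_2\omega=\m_2w$, and \eqref{R2} gives (II).

(3) $\Rightarrow$ (2): In case (I) put $\m_1=\m$, $\m_2=0$, $e_1=1$ and $w=0$. In case (II) put $e_1=1-e_2$ and choose $w$ by \eqref{R2}. Identify $M$ with $\{v\in Qe_1\otimes\omega\mid Ev\subseteq\omega\}$ and let $f:M\to\omega$ be the inclusion. Then $\fa=\m_2$ and $M^\vee=Ef$, so $\m M^\vee=\m_1Ef=\m f$. Moreover $EM=M$, and $\m_1\omega\subseteq M$ because $E\m_1\subseteq R$. Therefore $\Theta=M+\m_2\omega=f(M)+\fa w$.
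\end{proof}

\subsection{The general case}

\begin{thm}\label{general}
Let $d\geq1$ and let $k$ be infinite. The following conditions are equivalent:

\noindent{\rm(1)} $A$ is almost Gorenstein;

\noindent{\rm(2)} $R\ltimes M$ is almost Gorenstein;

\noindent{\rm(3)} there is an $R$-regular sequence $\x=x_1,\dots,x_{d-1}$ such that the pair $(R/(\x),M/\x M)$ satisfies {\rm(I)} or {\rm(II)}.

\noindent In {\rm(3)}, case {\rm(I)} occurs if $M$ is faithful and case {\rm(II)} occurs if it is not.
\end{thm}

\begin{proof}
Since (3) does not involve $\eps,a,b$, it suffices to compare (1) and (3). Let $\xi$ be admissible for $A$. The $R$-module $\omega_A/A\xi$ has dimension less than $d$, so it is killed by a non-zerodivisor $y\in\m$. Choose $\x$ in $\m$ generating a reduction of $\m/(y)$. As $\MM^2=\m\MM$, it also generates a reduction of $\MM/yA$. By Lemma \ref{cut} the ring $A/\x A$ is almost Gorenstein, and Theorem \ref{dim1} gives (3). Conversely, (3) implies that $A/\x A$ has an admissible element, and any lift of it to $\omega_A$ satisfies \eqref{adm}.

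If $x\in\m$ is $M$-regular and $M/xM$ is faithful over $R/(x)$, then $\Ann M=x\Ann M$, so $M$ is faithful. By induction, $M$ is faithful in case (I). In case (II) its support misses a minimal prime of $(\x)$, so it is not faithful.
\end{proof}

The passage to $R/(\x)$ is needed: the decomposition in (II) need not come from a decomposition of $R$ with CM factors.

\begin{ex}
Let $k$ be infinite, $R=k[[x_1,\dots,x_4]]/(x_1x_3,x_1x_4,x_2x_4)$ and
$$I=(x_1,x_4)\cong R/(x_3,x_4)\oplus R/(x_1,x_2).$$
Put $x=x_1+\dots+x_4$, $u=x_1$, $v=x_1+x_2$ and $w=x_4$. Then $R/(x)=R_1\times_kk[[v]]$ with $R_1=k[[u,w]]/(uw)$, and $I/xI\cong E\cong E^\vee$ for $E=k[[u]]\times k[[w]]=(\m_1:\m_1)$. So every $\RR$ is almost Gorenstein. However, $R/\Ann I$ defines two planes meeting in a point, and is not CM.
\end{ex}

\subsection{The case of a finite residue field}

A CM local ring $(S,\n)$ of dimension $d$ satisfies Abhyankar's inequality $e(S)\geq\mu(\n)-d+1$, and has \emph{minimal multiplicity} if equality holds. In this case $G=\gr_\n S$ is CM \cite{Sa}. We say that $S$ is \emph{exceptional} if:

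\smallskip
\noindent(E1) $S/\n=\FF$, and $S$ has minimal multiplicity and is not regular;

\noindent(E2) $G$ is reduced and its minimal primes are generated by linear forms;

\noindent(E3) every height one prime of $G$ contains an odd number of minimal primes.

\smallskip
The simplest example is $\FF[[x,y,z]]/(xy,xz,yz)$, which appears in \cite[Remark 3.5]{GTT}. We shall prove that exceptional rings are the only obstruction to descent from $S(X)$ to $S$. The first lemma is a version, valid over any field, of the comparison with the tangent cone made in \cite{GTT}.

\begin{lem}\label{cone}
Let $S$ be a CM local ring with a canonical module, of dimension $d\geq1$ and of minimal multiplicity $n\geq2$. Then $\omega_G$ is generated by $[\omega_G]_{d-1}$, which has dimension $n-1$. The ring $S$ is almost Gorenstein if and only if $[\omega_G]_{d-1}$ contains an element with zero annihilator.
\end{lem}

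\begin{proof}
After a field extension, an Artinian reduction of $G$ has Hilbert series $1+(n-1)s$. Hence $\omega_G(d-1)$ is generated in degree zero and has Hilbert series $(n-1+s)/(1-s)^d$.

The extended Rees algebra $S[\n u,u^{-1}]$ is CM, because its quotient by $u^{-1}$ is $G$. Up to a shift, its graded canonical module becomes $\omega_G(d-1)$ modulo $u^{-1}$, and $\omega_S[u,u^{-1}]$ after inverting $u^{-1}$ (see \cite[Section 3.6]{BH}). By Nakayama's lemma it is generated in degree zero, so it equals $\bigoplus_i\n^i\omega_Su^i$. Thus $\gr_\n\omega_S\cong\omega_G(d-1)$.

Let $\xi\in\omega_S\setminus\n\omega_S$ have initial form $\xi^*$, and put $C=\omega_S/S\xi$. If $\xi^*$ has zero annihilator, then so does $\xi$, and $\gr_\n C=\gr_\n\omega_S/G\xi^*$. This module has Hilbert series
$$\frac{(n-1+s)-(1+(n-1)s)}{(1-s)^d}=\frac{n-2}{(1-s)^{d-1}},$$
so $\mu(C)=e(C)$. Conversely, if $\xi$ is admissible, then \eqref{adm} holds over $S(X)$ for some $\x$. Taking initial forms shows that $\gr_\n\omega_S/G\xi^*$ has dimension less than $d$. So $\xi^*$ generates $\omega_G$ at every minimal prime, and has zero annihilator.
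\end{proof}

\begin{lem}\label{parity}
Let $S$ be a CM local ring with a canonical module, satisfying {\rm(E1)} and {\rm(E2)}. Then $S$ is almost Gorenstein if and only if {\rm(E3)} fails.
\end{lem}

\begin{proof}
Here $d\geq1$ and $G$ has $n=e(S)\geq2$ minimal primes $P_1,\dots,P_n$. Each $G_i=G/P_i$ is a polynomial ring in $d$ variables. Let $\theta_i$ be the generator, of degree $d$, of $\omega_{G_i}=(0:_{\omega_G}P_i)$. We view $\omega_G$ inside $\bigoplus_iQ(G_i)\theta_i$.

Let $\mathcal H$ be the set of height one primes $H$ for which $\sigma_H=\{i\mid P_i\subseteq H\}$ has at least two elements. If $i\neq j$ are in $\sigma_H$, then $H=P_i+P_j$, so $H/P_i$ is generated by a linear form $h_{H,i}$. Moreover
$$G/(P_i\cap P_j)\cong\FF[x,y,z_1,\dots,z_{d-1}]/(xy),$$
with $P_i$ corresponding to $(y)$ and $P_j$ to $(x)$. The canonical module $(0:_{\omega_G}P_i\cap P_j)$ of this ring has a generator $\eta$ of degree $d-1$. As the field is $\FF$, we have $x\eta=\theta_i$ and $y\eta=\theta_j$. So $\eta=\theta_i/h_{H,i}+\theta_j/h_{H,j}$.

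Consider the families $\tau=(\tau_H)_{H\in\mathcal H}$ of subsets $\tau_H\subseteq\sigma_H$ of even cardinality. They form an $\FF$-vector space of dimension $N=\sum_H(|\sigma_H|-1)$. Adding the elements just found, we obtain a linear map
$$\tau\longmapsto\eta_\tau=\sum_H\sum_{i\in\tau_H}\frac{\theta_i}{h_{H,i}}\in[\omega_G]_{d-1}.$$
For fixed $i$ the fractions $1/h_{H,i}$ are linearly independent. So the $i$-th component of $\eta_\tau$ is nonzero exactly when $i\in\bigcup_H\tau_H$. In particular the map is injective, and $N\leq n-1$.

Since $G$ is CM, it is connected in codimension one \cite{Ha}. Thus the sets $\sigma_H$ cover $\{1,\dots,n\}$, and they can be listed, starting from any of them, so that each later one meets the union of its predecessors. This gives $n\leq N+1$, so our map is bijective. By Lemma \ref{cone}, $S$ is almost Gorenstein if and only if some family $\tau$ covers $\{1,\dots,n\}$.

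If all $|\sigma_H|$ are odd, then $\tau$ covers at most $N=n-1$ indices. If some $|\sigma_H|$ is even, start the list with it. Take $\tau_H=\sigma_H$ whenever $|\sigma_H|$ is even; otherwise remove from $\sigma_H$ one index that occurs earlier in the list. This family covers all indices.
\end{proof}

\begin{lem}\label{linear}
Let $k\subseteq K$ be fields and $V$ a finite-dimensional $k$-vector space. Let $\lambda_1,\dots,\lambda_n$ be independent $K$-linear forms on $K\otimes_kV$. Then the set of $v\in V$ with $\lambda_j(v)\ne0$ for all $j$ is not empty. If $k\neq\FF$, it spans $V$.
\end{lem}

\begin{proof}
Write $\lambda_j=\sum_\alpha c_\alpha\lambda_{j\alpha}$, where $(c_\alpha)$ is a $k$-basis of $K$ and $\lambda_{j\alpha}\in\Hom_k(V,k)$. Expanding $\lambda_1\wedge\dots\wedge\lambda_n\neq0$, we find independent forms $\lambda_{1\alpha_1},\dots,\lambda_{n\alpha_n}$. Take them as the first $n$ coordinates on $V$. Our set contains all vectors whose first $n$ coordinates are nonzero, and both claims follow.
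\end{proof}

\begin{thm}\label{descent}
For a CM local ring $(S,\n,k)$ with a canonical module, the following conditions are equivalent:

\noindent{\rm(1)} $S(X)$ is almost Gorenstein and $S$ is not;

\noindent{\rm(2)} $S$ is exceptional.

\noindent In particular, if $k\ne\FF$, then $S$ is almost Gorenstein if and only if $S(X)$ is.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1): By Lemma \ref{parity}, $S$ is not almost Gorenstein. Over the infinite field $k(X)$, a general element of $[\omega_G]_{d-1}\otimes k(X)$ is nonzero at every minimal prime of the reduced ring $G\otimes k(X)$. So Lemma \ref{cone} applies to $S(X)$.

(1) $\Rightarrow$ (2): The ring $S$ is not Gorenstein, so $d=\dim S\geq1$. Let $y_1,\dots,y_v$ be minimal generators of $\n$. Adjoin further indeterminates $Z=(Z_{ij})$, and set
$$S'=S(X,Z),\qquad K=k(X,Z),\qquad x_i=\sum_{j=1}^vZ_{ij}y_j\quad(1\leq i\leq d-1).$$
Let $\xi_0$ be admissible for $S(X)$, with cokernel killed by a non-zerodivisor $y\in\n S(X)$. Being generic over $S(X)$, the sequence $\x$ generates a reduction of the maximal ideal of $S'/(y)$. By Lemma \ref{cut}, $\xi_0$ is admissible for the one-dimensional ring $T=S'/(\x)$, which is not Gorenstein.

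Let $\n_T$ be the maximal ideal of $T$ and use the notation of Lemma \ref{mm}. The basis $\xi_0$ identifies $\Omega/\n_T\Omega$ with the finite $K$-algebra $\Lambda=E/\n_T$. Put $V=\omega_S/\n\omega_S$. Then
$$V_K=K\otimes_kV=\omega_T/\n_T\omega_T$$
is a hyperplane of $\Lambda$ containing $1$. It contains no nonzero ideal of $\Lambda$, since $(\omega_T:E)=\n_T\omega_T$. If the class of some $\xi\in\omega_S$ were a unit of $\Lambda$, then $\xi$ would be a basis of $\Omega$. It would satisfy \eqref{adm} over $S'$, and so be admissible for $S$. Hence $V$ contains no unit of $\Lambda$.

\smallskip
\emph{Step 1: $k=\FF$ and $\Lambda\cong K^n$ for some $n\geq3$.} Let $K_1,\dots,K_n$ be the residue fields of $\Lambda$. For each $j$, let $\lambda_j:\Lambda\to K_j\to K$ be induced by any nonzero $K$-linear form on $K_j$. These forms are independent, and an element at which none of them vanishes is a unit. By Lemma \ref{linear}, their restrictions to $V_K$ must be dependent. So, for every choice of the $\lambda_j$, an equation $\rho$ of the hyperplane $V_K$ has the form $\rho=\sum c_j\lambda_j$.

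In particular $V_K$ contains the nilradical of $\Lambda$, which is therefore zero. Thus $\Lambda=\prod K_j$, and every $c_j$ is nonzero because $K_j\not\subseteq V_K$. Every nonzero form on $K_j$ is then proportional to $\rho|_{K_j}$, so $K_j=K$. Also $n=\dim V+1\geq3$. On $V_K$ the forms $\lambda_1,\dots,\lambda_{n-1}$ are independent, and $\lambda_n$ is nonzero since $\lambda_n(1)\neq0$. If $k\neq\FF$, the last claim of Lemma \ref{linear} gives a vector of $V$ at which no $\lambda_j$ vanishes. This is a contradiction.

\smallskip
\emph{Step 2: $S$ satisfies {\rm(E1)} and $G$ is reduced.} By Step 1, $\n_T$ is the Jacobson radical of $E$. Since $(\n_T:\n_T)=E$, the localizations of $E$ at its maximal ideals are DVRs, and so $\n_T=\pi E$ for some $\pi$. Therefore
$$\gr T=K\oplus\bigoplus_{i\geq1}\Lambda\pi^i$$
is the reduced homogeneous coordinate ring of $n$ points rational over $K$, and $e(T)=\mu(\n_T)=n$. Now
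$$e(S)\leq e(T)=\mu(\n_T)=v-d+1,$$
so $S$ has minimal multiplicity $n$ and $G$ is CM. The initial forms $\x^*$ are generic linear forms, hence a regular sequence on $G_K=K\otimes_kG$. By \cite{VV}, $G_K/(\x^*)=\gr T$. As this ring is reduced, so are $G_K$ and $G$.

\smallskip
\emph{Step 3: every minimal prime $P$ of $G$ is generated by linear forms.} Put $\Gamma=\Proj G/P$. The equations $\x^*=0$ define a vector bundle over $\Gamma$ inside $\Gamma\times\operatorname{Spec}k[X,Z]$, so they define an integral scheme. Its generic fiber over $\operatorname{Spec}k[X,Z]$ is $\Proj G_K/(P,\x^*)$, which is nonempty and hence integral. It is a closed subscheme of $\Proj\gr T$, so it is one rational point. Thus $e(G/P)=1$, and the standard graded domain $G/P$ is a polynomial ring.

So (E1) and (E2) hold, and Lemma \ref{parity} gives (E3).
\end{proof}

We return to the ring $A$. Together with Theorem \ref{general}, the next result characterizes its almost Gorenstein property in all cases of positive dimension. In dimension zero the property means Gorenstein.

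\begin{thm}\label{main}
Let $R$ be a CM local ring with a canonical module and any residue field.

\noindent{\rm(1)} $R\ltimes M$ is almost Gorenstein if and only if $R(X)\ltimes(R(X)\otimes_RM)$ is.

\noindent{\rm(2)} $A$ is almost Gorenstein if and only if $R\ltimes M$ is almost Gorenstein and $A$ is not exceptional.

\noindent{\rm(3)} If $A$ is exceptional, then $k=\FF$, $t^2+at+b\equiv t^2+t\pmod\m$, and $e(R)+e(M)$ is odd.

\noindent In particular, if $k\neq\FF$ or if $I$ is a regular ideal, the almost Gorenstein property of $\RR$ is independent of $a,b$.
\end{thm}

\begin{proof}
We start with (3). Take $m\in M\setminus\m M$, and let $u,v$ be the classes of $mt$ and $\eps(m)$ in $\MM/\MM^2=\m/\m^2\oplus M/\m M$. Then $u\notin kv$, and $u^2+auv+bv^2=0$ in $G=\gr_\MM A$. If $t^2+at+b\equiv(t+c)^2$, then $u+cv$ is a nonzero nilpotent, against (E2). If $t^2+at+b\equiv t^2+t+1$, then $u$ vanishes in $G/P$ for each minimal prime $P$, because $G/P$ is a polynomial ring over $\FF$. So $u=0$, a contradiction. Only $t^2+t$ remains. In the notation of Lemma \ref{parity}, $e(A)=1+\sum_H(|\sigma_H|-1)$ is odd, and $e(A)=e(R)+e(M)$ since $\m A$ is a reduction of $\MM$.

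By (3) an idealization is never exceptional, so (1) follows from Theorem \ref{descent}. For $d\geq1$, we get (2) from (1), Theorem \ref{descent}, and Theorem \ref{general} applied to $A(X)=R(X)\otimes_RA$. For $d=0$ no ring is exceptional, and $A$ and $R\ltimes M$ have the same type by \eqref{Momega}.

Finally, a regular ideal has $e(I)=e(R)$. If $I$ is not maximal CM, no $\RR$ is CM. This gives the last statement.
\end{proof}

The following corollary answers the question in \cite[Remark 2.6]{GK}, for modules as well as for ideals. When $M=I$ and $R/I$ is CM, it recovers \cite[Theorem 1.1]{GK}.

\begin{cor}\label{GK}
Let $R$ be a Gorenstein local ring of dimension $d\geq1$, and let $M\ne0$ be a finitely generated module with $\Ann M\neq0$. Then $R\ltimes M$ is almost Gorenstein if and only if
$$\m=(x,y,z_1,\dots,z_{d-1}),\qquad xy=0,\qquad M\cong R/(y)$$
for some elements $x\ne0$, $y\neq0$ and $z_1,\dots,z_{d-1}$. The ideals isomorphic to such an $M$ are the nonzero ideals $(cx)$, with $c\in R$.
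\end{cor}

\begin{proof}
Let $R\ltimes M$ be almost Gorenstein, so that $M$ is maximal CM. By Theorems \ref{main} and \ref{general}, condition (II) holds over some $\overline R=R(X)/(\x)=R_1\times_{k(X)}R_2$. As $\overline R$ is Gorenstein, $R_1$ and $R_2$ are DVRs \cite[Proposition 2.2(3)]{EGI}. Hence $M\otimes\overline R\cong R_1$, and $M\cong R/\fa$ is cyclic. The ideal $\fa$ is maximal CM and $\fa\otimes\overline R\cong\fa\overline R=\m_2\cong R_2$, so $\fa=(y)$ is principal. The same argument for $(y)\cong R/(0:y)$ shows that $(0:y)=(x)$ with $x\overline R=\m_1$. Thus $\m R(X)=(x,y,\x)$, and $\m/(x,y)$ is generated by $d-1$ elements.

Conversely, under the stated conditions $R$ is not a domain, so it has embedding dimension $d+1$. Then $\widehat R$ is a singular hypersurface in a regular local ring with regular parameters lifting $x,y,z_1,\dots,z_{d-1}$. Its equation divides $xy$, so it is $xy$ up to a unit. Hence $M$ is maximal CM. Modulo $z_1,\dots,z_{d-1}$, the ring $R(X)$ is a fiber product of two DVRs, and $M$ becomes one of the factors. This is (II). The last claim holds because $(0:y)=(x)$ is isomorphic to the domain $R/(y)$.
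\end{proof}

The exception in Theorem \ref{main} occurs in every positive dimension.

\begin{ex}\label{counter}
Let $R=\FF[[x,y,z_1,\dots,z_{d-1}]]/(xy)$ and $I=(x)$. The idealization $R(I)_{0,0}$ is almost Gorenstein by Corollary \ref{GK}. With $u=xt$ and $v=x-xt$, the duplication is
$$R(I)_{-1,0}\cong\FF[[u,v,y,z_1,\dots,z_{d-1}]]/(uv,uy,vy).$$
It is exceptional, so it is not almost Gorenstein, although by Theorem \ref{bass} the two rings have the same Bass numbers.
\end{ex}

\end{document}
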